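\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:ext}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Sec}{\mathrm{Sec}}

\begin{document}

\title{On the existence of open codes in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a strongly irreducible $\Z^2$ shift and $Y$ a strongly irreducible $\Z^2$ shift of finite type of smaller entropy. We prove that $Y$ is a factor of $X$ as soon as there is any code from $X$ into $Y$. The factor code can be chosen open, and equal to the given code on a prescribed proper subshift. In particular, a $\Z^2$ shift of finite type is a factor of a full shift exactly when it is strongly irreducible and has a fixed point. The periodic condition, which is enough in one dimension, does not guarantee the existence of a code.
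\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Suppose that a shift space $X$ factors onto a shift space $Y$. Then $h(X)\ge h(Y)$, and $Y$ is strongly irreducible if $X$ is. Moreover, for each $x\in X$ some point of $Y$ is fixed by all the translations that fix $x$. The last requirement is called the \emph{periodic condition}. The lower entropy factor problem asks how close these conditions come to being sufficient when $h(X)>h(Y)$.

In one dimension the answer for irreducible shifts of finite type is complete. Boyle \cite{Boy} showed that the periodic condition suffices, and Boyle and Tuncel \cite{BoyT} made the factor code right continuing. Jung \cite{Jung} made it open with a uniform lifting length and removed the finite type assumption on $X$. He also showed that any extendable code on a proper subshift has an extension of this kind.

In higher dimensions the known theorems require much more of the target than mixing. Boyle, Pavlov and Schraudner \cite{BPS} proved that a block gluing $\Z^d$ shift factors onto every shift of finite type of smaller entropy that has a safe symbol. Brice\~no, McGoff and Pavlov \cite{BMP} replaced the safe symbol by a fixed point together with the finite extension property. Meyerovitch \cite{Mey} treated targets with the map extension property. These are the contractible shifts of finite type of Poirier and Salo \cite{PS}, and they also have the finite extension property. Thus in all these results a locally allowed pattern becomes globally allowed once a margin of bounded width is removed. Strongly irreducible shifts of finite type need not behave in this way \cite{PS}, and Poirier and Salo raised the question of examples that are not even factors of contractible ones.

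We show that in two dimensions strong irreducibility is all that is needed, and that the factor code can be made open.

\begin{thmA}
Let $X$ be a strongly irreducible $\Z^2$ shift and $Y$ a $\Z^2$ shift of finite type with $h(X)>h(Y)$. The following are equivalent.
\begin{enumerate}
\item $Y$ is a factor of $X$ by an open code with a uniform lifting length.
\item $Y$ is a factor of $X$.
\item $Y$ is strongly irreducible and there is a code from $X$ into $Y$.
\end{enumerate}
If $Y$ has a fixed point, they are also equivalent to:
\begin{enumerate}
\item[(4)] $Y$ is strongly irreducible.
\end{enumerate}
\end{thmA}

This identifies the $\Z^2$ shifts of finite type that are factors of full shifts (Corollary \ref{cor:full}). It also shows that for $d=2$ the finite extension property in \cite{BMP} can be replaced by strong irreducibility (Corollary \ref{cor:block}). The code in (3) cannot be replaced by the periodic condition, even when $X$ is of finite type (Example \ref{ex:periodic}). The theorem is a consequence of the following extension theorem.

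\begin{thmB}
Let $X$ be a strongly irreducible $\Z^2$ shift and $Y$ a strongly irreducible $\Z^2$ shift of finite type with $h(X)>h(Y)$. For every code $\psi:X\to Y$ and every proper subshift $\widetilde X$ of $X$, there is an open factor code $\phi:X\to Y$ with a uniform lifting length such that $\phi=\psi$ on $\widetilde X$.
\end{thmB}

The main difficulty is that strong irreducibility provides gluings but no local rule for choosing them. In \S\ref{sec:walls} we regard the wall between two glued points as a finite automaton, and insert along it a piece whose transfer relation is as degenerate as possible. This forces walls with the same ends to act in the same way, and a bounded amount of data per site then determines all gluings locally. The minimality argument is in the spirit of magic words \cite{LM} and of the class degree of Allahbakhshi and Quas \cite{AQ}. In \S\ref{sec:markers} we store information in a point of $X$ without changing its image, and \S\ref{sec:ext} combines the two constructions. The use of markers that surround data follows Desai \cite{Des} and \cite{BPS}, and the use of Voronoi cells follows Lightwood \cite{Lig}. Joining two points crudely and then applying a retraction is an idea taken from \cite{PS}.

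\medskip
We now fix notation. Elements of $\Z^2$ are called \emph{sites}, and $(\sigma^mx)_v=x_{v+m}$. Distances are taken in the maximum norm $\|\cdot\|$ unless they are called Euclidean. Rectangles are finite and have sides parallel to the axes. For $U\subset\Z^2$, let $U^{+n}$ be the set of sites within distance $n$ of $U$. For a rectangle $B$, let $B^{-n}$ be the set of sites at distance more than $n$ from the complement of $B$.

For a shift space $X$, let $\B_U(X)$ be the set of restrictions to $U$ of its points. We write $\B_n(X)$ when $U$ is an $n\times n$ square. The entropy $h(X)$ is both the limit and the infimum of $n^{-2}\log|\B_n(X)|$. The shift $X$ is \emph{strongly irreducible} with \emph{gap} $g$ if, for all $x,x'\in X$ and all sets $U,V$ at distance more than $g$, some point of $X$ agrees with $x$ on $U$ and with $x'$ on $V$. It is \emph{block gluing} if this is required only for rectangles $U,V$.

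A \emph{code} is a continuous shift-commuting map, and a \emph{factor code} is a surjective one. A code $\phi:X\to Y$ has \emph{uniform lifting length} $K$ if the following holds for every rectangle $B$: whenever $x\in X$ and $y\in Y$ satisfy $\phi(x)=y$ on $B^{+K}$, there is $\bar x\in X$ with $\bar x=x$ on $B$ and $\phi(\bar x)=y$. Such a code is open. By compactness the property also holds when $B$ is a horizontal or vertical half-plane, which is the analogue of being bi-continuing with a bi-retract.

\section{Walls in strongly irreducible shifts of finite type}\label{sec:walls}

In this section $Y\subset A^{\Z^2}$ is a strongly irreducible shift of finite type. Call a $2\times2$ square a \emph{window}, and call a pattern on a window \emph{allowed} if it appears in $Y$. By grouping the sites into the squares of a sufficiently coarse grid, we may assume the following until Proposition \ref{prop:retract}.
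\begin{enumerate}
\item[(a)] A configuration lies in $Y$ if it is allowed on every window.
\item[(b)] If no window meets both $U$ and $V$, then for all $y,z\in Y$ some point of $Y$ agrees with $y$ on $U$ and with $z$ on $V$.
\end{enumerate}

\begin{defn}
A \emph{cut} of a rectangle, or of $\Z^2$, is a partition $(U,F,V)$ of it such that no window meets both $U$ and $V$. Given $y,z\in Y$, a \emph{filling} of the cut is a configuration that equals $y$ on $U$, equals $z$ on $V$, and is allowed on every window.

A \emph{channel} is a cut of a rectangle, together with a pair $(y,z)$, of the following form. The boundary of the rectangle contains exactly two sites of $F$, the \emph{entrance} and the \emph{exit}. They are at distance at least $4$ from each other and from the corners. The counterclockwise boundary arc from the entrance to the exit lies in $V$, and the other arc lies in $U$. The \emph{transfer relation} $T\subset A\times A$ of the channel consists of the pairs of symbols that its fillings take at the entrance and the exit.
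\end{defn}

Thus $F$ is a wall with $y$ on its left and $z$ on its right. Every cut has a filling, by (b).

We compose relations and maps from left to right. For $E\subset A$, let $ET$ be the image of $E$ under $T$, and put
\[
\Row(T)=\{ET:E\subset A\}.
\]
This family is closed under unions. Since $\Row(T_1TT_2)\subset\{ET_2:E\in\Row(T)\}$, we have $|\Row(T_1TT_2)|\le|\Row(T)|$.

A window that misses $F$ imposes no condition on a filling. Suppose that $F$ is divided into consecutive parts at sites where it is a straight line of width one, or at the entrance or exit of a smaller channel. The windows meeting $F$ then fall into consecutive groups, which interact only through the symbols at the dividing sites. So the transfer relation is the product of the relations defined by these groups. We call a product of consecutive factors a \emph{segment} of the channel.

Let $N$ be the least value of $|\Row(T)|$ over the transfer relations of all channels. Then
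\begin{equation}\label{eq:min}
|\Row(T)|\ge N\qquad\text{for every segment $T$ of every channel.}
\end{equation}
Take a channel that attains $N$ and put it at the center of a much larger square. Join its entrance and exit to the midpoints of two opposite sides by two well separated lattice paths. The two sides, and which of them receives the entrance, can be prescribed. With the same pair $(y,z)$ we get a channel that has the original one as a segment, and so also attains $N$. In this way we find $n$ and, for each of the four directions, a \emph{standard channel} that attains $N$ and runs in that direction across a square of side $2n+1$, from midpoint to midpoint.

Put $D=10(n+5)$. The horizontal and vertical lines through $D\Z^2$ divide the plane into \emph{faces}, which we color black and white as a checkerboard. Orient each \emph{edge} so that its black face is on the left. The midpoint of an edge $e$ is its \emph{gate}. Place two translates of the standard channel of the direction of $e$ on $e$, centered at distance $n+2$ before and after the gate. These are the two \emph{boxes} of $e$. They lie in the square $Z_e$ of radius $2n+5$ around the gate, and the squares $Z_e$ are far apart.

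Fix a point $z\in Y$ for the rest of the section. Given $y\in Y$, change the pair $(y,z)$ in the interior of each $Z_e$ so that on both boxes it becomes the pair belonging to the standard channel. This is possible by (a) and (b). We make the change depend only on the patterns on the boundary of $Z_e$, and we denote the result by $(y^*,z^*)\in Y\times Y$.

Two edges enter each vertex of the checkerboard and two leave it. A \emph{corner} is a pair $(e,f)$ of an entering and a leaving edge at one vertex. These edges bound a common face. The \emph{wall} of the corner runs along the grid lines from the gate of $e$ to the gate of $f$, with two exceptions. Inside a box it is the set $F$ of the standard channel. Near the vertex it cuts a $4\times4$ notch out of the common face; for example, it passes through $(4,0),(4,4),(0,4)$ in place of the origin. So the walls of two corners without a common edge never meet a common window.

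With $y^*$ on its left and $z^*$ on its right, this wall defines a relation between the symbols at the two gates. It has the form
\[
K_{ef}=H_eW_{ef}G_f .
\]
Here $G_e$ is the relation from the entrance of the first box of $e$ to its gate, and $H_e$ is the relation from the gate to the exit of the second box. Prolong the wall backward along the line of $e$ and forward along the line of $f$, through their remaining boxes, up to the boundary of a large square. This gives a channel of which $G_eK_{ef}$ is a segment. Each of $G_e$ and $H_e$ has a standard channel as a factor, so \eqref{eq:min} gives
\begin{equation}\label{eq:N}
|\Row(G_e)|=|\Row(H_e)|=|\Row(G_eH_e)|=N .
\end{equation}
Let $\LL_e=\Row(G_e)$, ordered by inclusion. The objects $\LL_e$ and $K_{ef}$ depend on $y$, but only through its restriction to the $D$-neighborhood of the edges concerned.

\begin{lem}\label{lem:flat}
\begin{enumerate}
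\item For each corner $(e,f)$, the map $\gamma_{ef}:E\mapsto EK_{ef}$ is an order isomorphism from $\LL_e$ onto $\LL_f$.
\item Let $a,b$ be the edges entering a vertex and $c,d$ the edges leaving it. Let $c,c',c'',b$ be the boundary of the face that has the corner $(b,c)$. Then
\[
\gamma_{ad}=\gamma_{ac}\,\gamma_{cc'}\,\gamma_{c'c''}\,\gamma_{c''b}\,\gamma_{bd}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $\gamma_{ef}$ is $\Row(G_eK_{ef})$. It has at least $N$ elements by \eqref{eq:min}. It is contained in $\LL_f$, because $K_{ef}$ ends in $G_f$. By \eqref{eq:N}, $\gamma_{ef}$ is a bijection. A bijection that preserves unions is an order isomorphism.

(2) Prolong $a$ backward and $d$ forward as above. In one large square we obtain two channels with the same boundary and the same pair $(y^*,z^*)$. The first follows the corner $(a,d)$, and the second follows the edges $a,c,c',c'',b,d$. Let $(U_1,F_1,V_1)$ and $(U_2,F_2,V_2)$ be their cuts. Put $U=U_1\cap U_2$ and $V=V_1\cap V_2$, and let $F$ be the rest of the square.

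This is a third channel, and it differs from the first two only near the face with the corner $(b,c)$. Its segment between the gates of $a$ and $d$ therefore has the form $K=H_aWG_d$. By the argument for (1), $K$ induces an order isomorphism $\gamma:\LL_a\to\LL_d$.

A filling of either of the first two cuts is a filling of the third, and the same holds for their parts between the two gates. Hence $K$ contains both $K_{ad}$ and $K_{ac}K_{cc'}K_{c'c''}K_{c''b}K_{bd}$. Let $\gamma'$ be the isomorphism induced by either of these relations. Then $\gamma(\gamma')^{-1}$ is an order automorphism of $\LL_a$ that takes each element to a superset of itself. It has finite order, so it is the identity. Thus both sides of the asserted equation equal $\gamma$.
\end{proof}

An element of $\LL_e$ is \emph{irreducible} if it is nonempty and is not a union of strictly smaller elements of $\LL_e$. A \emph{section} for $y$ is a family $\xi=(\xi_e)$ of irreducible elements $\xi_e\in\LL_e$ such that $\xi_e\gamma_{ef}=\xi_f$ for every corner $(e,f)$. Let $\theta_e$ be the automorphism of $\LL_e$ obtained by composing the four maps $\gamma$ around the black face of $e$.

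\begin{lem}\label{lem:section}
Each irreducible element of $\LL_e$ fixed by $\theta_e$ is the entry at $e$ of a unique section. At least one such element exists.
\end{lem}
\begin{proof}
Let $\G$ be the graph whose nodes are the edges of the checkerboard and whose arcs are the corners. It is a square lattice turned through $45$ degrees. Each of its elementary cycles surrounds either a face or a vertex of the checkerboard. A path in $\G$ determines an isomorphism, where $\gamma_{ef}^{-1}$ is used when an arc is traversed backward.

In the notation of Lemma \ref{lem:flat},
\[
\gamma_{ac}^{-1}\gamma_{ad}\gamma_{bd}^{-1}=\gamma_{cc'}\gamma_{c'c''}\gamma_{c''b}.
\]
This says that the two elementary cycles containing the arc $(b,c)$, oriented along that arc, determine the same automorphism at $b$, and likewise at $c$. Consecutive elementary cycles at a node share an arc. So all four cycles at a node $e$ have the same set of fixed elements, namely the set $\LL_e^0$ of elements fixed by $\theta_e$.

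Every arc $(e,f)$ lies on an elementary cycle, so $\gamma_{ef}$ maps $\LL_e^0$ onto $\LL_f^0$. On these subsets every elementary cycle acts trivially. Since the plane is simply connected, every closed path does. This proves the first assertion.

For the second, consider the closed wall formed by the four corners of the black face of $e$. It determines a cut of $\Z^2$, and this cut has a filling. Let $\alpha$ be the symbol of the filling at the gate of $e$, and let $\Theta$ be the product of the four relations $K$ around the face. Then $\alpha\in\{\alpha\}\Theta\in\LL_e$. Every element of $\LL_e$ is a union of irreducible ones, so there is an irreducible $E$ with $\alpha\in E\subset\{\alpha\}\Theta$. Now $E\theta_e=E\Theta\supset\{\alpha\}\Theta\supset E$. Since $\theta_e$ is an order automorphism of finite order, $E\theta_e=E$.
\end{proof}

\begin{lem}\label{lem:symbol}
Given a section $\xi$, there are symbols $\alpha_e$ such that $(\alpha_e,\alpha_f)\in K_{ef}$ for every corner $(e,f)$. Each $\alpha_e$ depends only on $\xi_e$ and on the restriction of $y$ to $Z_e$.
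\end{lem}
\begin{proof}
By \eqref{eq:N}, the map $E\mapsto EH_e$ is an order isomorphism from $\LL_e$ onto $\Row(H_e)$. So $\xi_eH_e$ is irreducible in $\Row(H_e)$. It is the union of the sets $\{\alpha\}H_e$ with $\alpha\in\xi_e$, and therefore equals one of them. Let $\alpha_e$ be the first such $\alpha$ in a fixed order on $A$. Then $\{\alpha_e\}K_{ef}=\xi_eK_{ef}=\xi_f$, and this set contains $\alpha_f$.
\end{proof}

We can now prove the property of $Y$ that replaces the finite extension property. The objects in it are not required to commute with the shift.

\begin{prop}\label{prop:retract}
Let $Y\subset A^{\Z^2}$ be a strongly irreducible shift of finite type. There are a finite set $\Omega$, an integer $r$, nonempty sets $\Sec(y)\subset\Omega^{\Z^2}$ for $y\in Y$, and a map $\Phi:(A\times\Omega)^{\Z^2}\to Y$ with the following properties, in which $B$ is any rectangle.
\begin{enumerate}
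\item $\Phi(u)_v$ depends only on $v$ and the restriction of $u$ to $\{v\}^{+r}$.
\item $\Phi(y,\xi)=y$ for all $y\in Y$ and $\xi\in\Sec(y)$.
\item If $y,y'\in Y$ agree on $B^{+r}$, then each $\xi\in\Sec(y)$ agrees on $B$ with some $\xi'\in\Sec(y')$.
\item If $y,y'\in Y$ agree outside $B$, then each $\xi\in\Sec(y)$ agrees outside $B^{+r}$ with some $\xi'\in\Sec(y')$.
\end{enumerate}
\end{prop}
\begin{proof}
Undoing the grouping of sites only changes $r$, so we continue to assume (a) and (b). Let $r=10D$ and let $\Omega$ be the set of subsets of $A$. We write a section as an array with $\xi_e$ at the gate of $e$ and $\emptyset$ at all other sites. Let $\Sec(y)$ be the set of sections for $y$.

For (3), we may assume that $B$ contains the gate of some edge $e$. Both $\LL_e$ and $\theta_e$ are the same for $y$ and $y'$. By Lemma \ref{lem:section}, $\xi_e$ extends to a section $\xi'$ for $y'$. Any other gate in $B$ is joined to that of $e$ by a path of $\G$ inside $B^{+3D}$. The maps $\gamma$ along this path are the same for $y$ and $y'$, so $\xi'=\xi$ on $B$. The proof of (4) is the same, with $e$ far from $B$ and paths that avoid $B^{+3D}$.

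To define $\Phi$, let $u=(y,\xi)$ be an arbitrary array. Call a black face \emph{good} if $u$ agrees on its $3D$-neighborhood with some $(\bar y,\bar\xi)$, where $\bar y\in Y$ and $\bar\xi\in\Sec(\bar y)$. Call a white face good if its four black neighbors are good. A \emph{boundary edge} is an edge whose black face is good and whose white face is not.

At a vertex with two good black faces, select the corners of the white faces that are not good. At a vertex with exactly one good black face, select the corner of that face. The selected corners consist of boundary edges, and each boundary edge belongs to exactly one selected corner at each of its ends. So the walls of the selected corners join up to form disjoint curves. They determine a cut $(U,F,V)$ of $\Z^2$ in which, apart from notches and boxes, $U$ consists of the good faces and $V$ of the others.

Let $\Phi(u)$ equal $y$ on $U$ and $z$ on $V$, except that we use $y^*$ and $z^*$ inside $Z_e$ for each boundary edge $e$. At the gate of a boundary edge $e$ put $\alpha_e$. On the rest of the wall of a selected corner $(e,f)$, put the lexicographically first pattern which shows that $(\alpha_e,\alpha_f)\in K_{ef}$. These instructions use $u$ only near a good black face, where it coincides with some $(\bar y,\bar\xi)$. So they make sense, by Lemma \ref{lem:symbol}.

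A window meeting $F$ is allowed by the choice of the patterns on the walls. On any other window we see one of the points $\bar y,\bar y^*,z,z^*$. Hence $\Phi(u)\in Y$. Property (1) is clear. In the situation of (2) all faces are good, so $\Phi(u)=y$.
\end{proof}

\begin{defn}
Let $w\in Y$ and let $I\subset\Z^2$ be finite. A \emph{splice} of $w$ over $I$ based at $0$ is a point $\Phi(u)$, where $u$ equals $(w,\xi)$ outside $I$ and $(y,\eta)$ on $I$, for some $\xi\in\Sec(w)$, $y\in Y$ and $\eta\in\Sec(y)$. A point $w'$ is a splice of $w$ over $I$ \emph{based at} $m$ if $\sigma^mw'$ is a splice of $\sigma^mw$ over $I-m$ based at $0$. Let $\A(w;I,m)$ be the set of restrictions to $I^{+r}$ of these splices.
\end{defn}

The definition is invariant under translating $w$, $I$ and $m$ together.

\begin{lem}\label{lem:splice}
Fix $I$ and $m$, and let $B$ be a rectangle.
\begin{enumerate}
\item Every splice of $w$ agrees with $w$ outside $I^{+r}$, and $w$ is a splice of itself.
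\item If $I^{+2r}\subset B$, then $\A(w;I,m)$ depends only on the restriction of $w$ to $B^{+r}$.
\item Let $w'$ be a splice of $w$, and let $\bar w\in Y$ agree with $w$ outside $B$. Then some splice $\bar w'$ of $\bar w$ agrees with $w'$ outside $B^{+2r}$. If $B^{+r}\subset I$, we can take $\bar w'=w'$.
\item If $w,\bar w\in Y$ agree outside $B$, and either $B^{+r}\subset I$ or $B^{+2r}\cap I^{+r}=\emptyset$, then $\A(\bar w;I,m)=\A(w;I,m)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $m=0$. Statements (1) and (2) follow from Proposition \ref{prop:retract} (1)--(3). For (3), keep $(y,\eta)$ and replace $\xi$ by a section for $\bar w$ that agrees with $\xi$ outside $B^{+r}$. This changes the array $u$ only on $B^{+r}\setminus I$. Statement (4) follows from (3) and symmetry.
\end{proof}

\section{Markers in strongly irreducible shifts}\label{sec:markers}

In this section and the next, $X$ is strongly irreducible and $Y$ is a strongly irreducible shift of finite type with $h(X)>h(Y)$. We are given a code $\psi:X\to Y$ and a proper subshift $\widetilde X$ of $X$, possibly empty. Choose $g$ so that it is a gap for $X$ and a coding radius for $\psi$, and so that a configuration lies in $Y$ whenever all its patterns of diameter at most $g$ appear in $Y$. Let $\rho$ be an integer and put
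\[
s=\lfloor\sqrt\rho\rfloor,\qquad \ell=\rho^2,\qquad R=\rho^3 .
\]
All statements below are made for sufficiently large $\rho$.

If $S$ is an $s\times s$ square in a finite set $U$, then patterns of $X$ on $U\setminus S$ and on $S^{-g}$ can be chosen independently. Therefore
\begin{equation}\label{eq:count}
|\B_{U\setminus S}(X)|\le e^{-h(X)(s-2g)^2}\,|\B_U(X)| .
\end{equation}
Since $h(X)>0$, the factor on the right tends to zero faster than any power of $\rho$.

\begin{lem}\label{lem:mu}
There is $\mu\in\B_\rho(X)$ whose $s\times s$ subpatterns at different positions are all distinct, and whose lower left $s\times s$ subpattern does not appear in $\widetilde X$.
\end{lem}
\begin{proof}
Suppose that a pattern on the $\rho\times\rho$ square $U$ repeats on two subsquares $S$ and $S+t$, where $t\ne0$. It is then determined by its restriction to $U\setminus S$: from a site of $S$, move by $t$ until leaving $S$. By \eqref{eq:count}, the proportion of patterns in $\B_\rho(X)$ with a repetition is at most $\rho^4e^{-h(X)(s-2g)^2}$, which tends to zero.

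Now fix a square pattern of $X$ that does not appear in $\widetilde X$. Any element of $\B_\rho(X)$ can be made to carry it in the lower left corner by changing a bounded set of sites. So the proportion of patterns that carry it there is bounded away from zero.
\end{proof}

Let $\Sigma$ be a $\rho\times\rho$ square. Its \emph{position} is its lower left site. Call $\Sigma$ a \emph{marker} of $x\in X$ if $x$ agrees on $\Sigma\setminus\Sigma^{-3s}$ with the copy of $\mu$ on $\Sigma$. Call it a \emph{partial marker} if this holds on $\Sigma^{-2s}\setminus\Sigma^{-3s}$. Points of $\widetilde X$ have no markers.

Two square borders of side $L$ and thickness $s$, displaced by a nonzero vector of norm at most $L-s$, have an $s\times s$ square in common. By Lemma \ref{lem:mu}, the positions $v\neq v'$ of two markers of $x$ therefore satisfy
\begin{equation}\label{eq:sep}
\|v-v'\|>\rho-s ,
\end{equation}
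and those of two partial markers satisfy $\|v-v'\|>\rho-5s$. A marker at $v$ is \emph{isolated} if no other marker has its position within distance $\rho+5g$ of $v$. The sets $\Sigma^{+2g}$, for isolated markers $\Sigma$, are more than $g$ apart.

Let $\Lambda$ be a set of \emph{labels} with $\log|\Lambda|\le\rho$, one of which is called \emph{blank}. It will be specified in \S\ref{sec:ext}. Since $h(X)>h(Y)$, we can fix a surjection
\[
\B_{\rho-8s}(X)\longrightarrow\Lambda\times\B_{\rho+4g}(Y).
\]
Applied to the restriction of $x$ to $\Sigma^{-4s}$, it gives each marker $\Sigma$ a label and a \emph{record}. We regard the record as a pattern on $\Sigma^{+2g}$.

The label and record of a marker can be reset at will by changing $x$ inside $\Sigma^{-3s}$. By \eqref{eq:sep}, no other marker meets $\Sigma^{-s}$, either before or after this change. So resetting does not alter the set of markers, or the labels and records of the others.

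Define a code $\psi_0:X\to Y$ as follows. Start from $\psi(x)$. For each isolated marker $\Sigma$, replace the pattern on $\Sigma^{+2g}$ by the record of $\Sigma$, provided that this single replacement in $\psi(x)$ gives a point of $Y$. The condition is local, and the replacements do not interact.

\begin{lem}\label{lem:neutral}
Let $x\in X$ and $m\in\Z^2$. Each of the following can be achieved by changing $x$ within distance $10\rho$ of $m$, without changing $\psi_0(x)$.
\begin{enumerate}
\item Give any desired label to an isolated marker whose position is within $5\rho$ of $m$.
\item If there is no such marker, create one.
\end{enumerate}
In both cases the isolated markers of $x$ remain isolated markers and keep their labels, apart from the one named in \textup{(1)}. All new isolated markers are blank.
\end{lem}
\begin{proof}
We start with a general observation. Suppose that every isolated marker of $x$ is an isolated marker of $x'$. Let $\mathcal N$ be a set of isolated markers of $x'$ that contains all the new ones. Suppose that $x'=x$ outside the sets $\Sigma^{+g}$, $\Sigma\in\mathcal N$, and that the record of each $\Sigma\in\mathcal N$ is the restriction of $\psi_0(x)$ to $\Sigma^{+2g}$. Then $\psi_0(x')=\psi_0(x)$. Indeed, $\psi(x')=\psi(x)$ outside the sets $\Sigma^{+2g}$, $\Sigma\in\mathcal N$. On each ring $\Sigma^{+3g}\setminus\Sigma^{+2g}$ both points equal $\psi_0(x)$, so the record of $\Sigma$ is used. The other isolated markers act as before.

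This proves (1), since we may reset the record along with the label.

For (2), note that a bounded number of partial markers have positions within $3\rho$ of $m$. For each such position $v'$, only $O(\rho s)$ sites $v$ satisfy
\begin{equation}\label{eq:bad}
\rho-s<\|v-v'\|\le\rho+5g .
\end{equation}
So we can choose $v$ within distance $\rho$ of $m$ such that \eqref{eq:bad} holds for no partial marker of $x$. Write $\mu$ on the square $\Sigma$ with position $v$, changing $x$ only on $\Sigma^{+g}$.

Let $\Sigma'\ne\Sigma$ be a marker of the resulting point, with position $v'$. By \eqref{eq:sep}, $(\Sigma')^{-2s}$ misses $\Sigma^{+g}$, so $\Sigma'$ is a partial marker of $x$. The choice of $v$ now gives $\|v-v'\|>\rho+5g$. Thus $\Sigma$ is isolated, and no other marker has been created. The isolated markers of $x$ have positions more than $4\rho$ from $v$ and are not affected. Other markers may have been destroyed, and so some markers within $3\rho$ of $v$ may have become isolated. Reset these and $\Sigma$ to have blank labels and records taken from $\psi_0(x)$. The observation applies.
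\end{proof}

The next lemma stores data at nearly the full entropy of $X$ without disturbing the labels.

\begin{lem}\label{lem:data}
There is a set $\D\subset\B_{\ell-14\rho}(X)$ with $\log|\D|\ge(h(X)-o(1))\ell^2$ and the following property. Let $S$ be an $\ell\times\ell$ square such that all isolated markers of $x$ contained in $S$ are blank. Then for each pattern in $\D$ there is $x'\in X$ such that
\begin{enumerate}
\item $x'$ carries that pattern on $S^{-7\rho}$;
\item $x'=x$ and $\psi_0(x')=\psi_0(x)$ outside $S^{-\rho}$;
\item $x$ and $x'$ have the same non-blank isolated markers, with the same labels.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:count}, at least half of the patterns of $X$ on $S^{-6\rho}$ contain no marker. Let $\D$ be the set of their restrictions to $S^{-7\rho}$. Restriction divides the count by at most $e^{O(\rho\ell)}$, which gives the bound on $|\D|$.

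Write a marker-free extension of the given pattern on $S^{-6\rho}$, changing $x$ only within distance $g$ of that square. A marker that is created, destroyed or altered by this, or whose isolation changes, lies in $S^{-3\rho}$. Now make all isolated markers in $S^{-3\rho}$ blank. None of them meets $S^{-7\rho}$, since it would then lie in $S^{-6\rho}$. This gives (1) and (3). The remaining isolated markers act as before, which gives (2).
\end{proof}

\section{Extension Theorem}\label{sec:ext}

We keep the setting of \S\ref{sec:markers}. Let $r$ be given by Proposition \ref{prop:retract} and put $k=169$. Neither number depends on $\rho$.

A \emph{plan} is a set $M\subset\Z^2$, colored with $1,\dots,k$, that satisfies the following conditions.
\begin{itemize}
\item Distinct points of $M$ are at Euclidean distance at least $R$, and $M$ is maximal with this property.
\item Distinct points of the same color are at Euclidean distance more than $6R$.
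\end{itemize}
A disc of radius $6R$ contains at most $169$ points with mutual distances at least $R$. So every colored set that satisfies the two distance conditions extends to a plan.

For $m\in M$, the \emph{cell} $C_m$ is the set of sites for which $m$ is a Euclidean nearest point of $M$. By maximality, its sites are at Euclidean distance less than $R$ from $m$. Put
\[
I_m=C_m^{+2kr},\qquad J_m=I_m^{+r},\qquad \A_m(w)=\A(w;I_m,m).
\]
The square $\{m\}^{+2R}$ contains $J_m^{+g}$, and $\A_m(w)$ depends only on the restriction of $w$ to this square, by Lemma \ref{lem:splice}. For points $m$ of the same color these squares are disjoint.

Let $M'$ be a subset of a plan. A \emph{run} for $M'$ is a sequence $w_0,\dots,w_k$ in $Y$ with the following property for $1\le i\le k$. For each $m\in M'$ of color $i$, the restriction of $w_i$ to $J_m$ lies in $\A_m(w_{i-1})$, and $w_i=w_{i-1}$ outside these sets $J_m$. Given $w_{i-1}$, any choice of patterns from the sets $\A_m(w_{i-1})$ produces a point of $Y$. Leaving the pattern on $J_m$ unchanged is always a possible choice. Since the conditions are local, the runs for $M'$ form a closed subset of $Y^{k+1}$.

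\begin{lem}\label{lem:run}
Let $w_0,\dots,w_k$ be a run for $M'$. Let $B$ be a rectangle such that each site outside $B$ lies in $C_m$ for some $m\in M'$. If $y\in Y$ agrees with $w_k$ on $B^{+(5k+2)R}$, then there is a run $u_0,\dots,u_k$ for $M'$ with $u_0=w_0$, $u_k=y$, and $u_i=w_i$ on $B$ for all $i$.
\end{lem}
\begin{proof}
We first find a run that ends at $y$, allowing its first term to change. Put $B_i=B^{+(5i+2)R}$ and $\hat w_k=y$. Suppose that $\hat w_i\in Y$ agrees with $w_i$ on $B_i$. Obtain $\hat w_{i-1}$ from $\hat w_i$ by restoring the pattern of $w_{i-1}$ on $J_m$, for each $m\in M'$ of color $i$ that lies in $B_i^{-3R}$. For these $m$ we have $\hat w_{i-1}=w_{i-1}$ and $\hat w_i=w_i$ on $\{m\}^{+2R}$. For the other $m$ of color $i$, the points $\hat w_{i-1}$ and $\hat w_i$ agree on $J_m$. Hence $\hat w_{i-1}\in Y$, and the step from $\hat w_{i-1}$ to $\hat w_i$ satisfies the definition of a run. Also $\hat w_{i-1}=w_{i-1}$ on $B_{i-1}$. By downward induction we get a run $\hat w_0,\dots,\hat w_k=y$ that agrees with the given one on $B^{+2R}$.

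Next we show that a small change of the first term can be absorbed. Take any run for $M'$ and a site $v\notin B$. Replace the first term by a point of $Y$ that differs from it only on $\{v\}^{+r}$. By Lemma \ref{lem:splice} (3), we can adjust the following terms one after another so that the term with index $i$ changes only on $\{v\}^{+(2i+1)r}$. Now $v\in C_m$ for some $m\in M'$, say of color $i$. The term with index $i-1$ changes only on the square $\{v\}^{+(2i-1)r}$, whose $r$-neighborhood lies in $I_m$. By the last sentence of Lemma \ref{lem:splice} (3), the terms with indices $i,\dots,k$ need not change at all. So we obtain a run with the new first term and the old last term, and all changes lie within distance $2kr$ of $v$.

Finally, by Proposition \ref{prop:retract} (3) there are $\hat\xi\in\Sec(\hat w_0)$ and $\xi\in\Sec(w_0)$ that agree on $B^{+R}$. Enumerate the sites outside $B^{+R}$, and change the array $(\hat w_0,\hat\xi)$ into $(w_0,\xi)$ one site at a time. Applying $\Phi$ gives a sequence in $Y$ that starts at $\hat w_0$ and converges to $w_0$. Consecutive terms differ only on a square $\{v\}^{+r}$ with $v\notin B^{+R}$. By the previous paragraph, each term is the first term of a run that ends at $y$ and agrees with $w_0,\dots,w_k$ on $B$. Any limit point of these runs has the required properties.
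\end{proof}

\begin{thm}\label{thm:ext}
Let $X$ be a strongly irreducible $\Z^2$ shift and $Y$ a strongly irreducible $\Z^2$ shift of finite type with $h(X)>h(Y)$. For every code $\psi:X\to Y$ and every proper subshift $\widetilde X$ of $X$, there is an open factor code $\phi:X\to Y$ with a uniform lifting length such that $\phi=\psi$ on $\widetilde X$.
\end{thm}
\begin{proof}
Part I defines $\phi$. Parts II and III show that it has uniform lifting length $K=(5k+36)R$. This suffices, because the image of $\phi$ is then a nonempty open, closed and invariant subset of $Y$, and so equals $Y$ by strong irreducibility.

\medskip
\noindent\textsf{Part I. The code.}
A \emph{tag} with \emph{center} $m$ is the colored set of points of some plan $M\ni m$ that lie within Euclidean distance $3R$ of $m$, with $m$ distinguished. By maximality, all plans containing the tag have the same points within Euclidean distance $2R$ of $m$. So the tag determines $C_m$ and the color of $m$.

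Two tags are \emph{compatible} if they lie in a common plan. This is automatic when their centers are more than $12R$ apart. A pairwise compatible family of tags lies in a common plan, because each of the distance conditions concerns only two points.

We now specify $\Lambda$. A label is either blank or a tag whose center is within $5\rho$ of the position of the marker, recorded relative to that position. A tag has a bounded number of points, so $|\Lambda|$ is bounded by a polynomial in $\rho$, as required in \S\ref{sec:markers}.

The \emph{tags of} $x$ are the non-blank labels of its isolated markers. A tag of $x$ is \emph{active} if it is compatible with all tags of $x$. Let $M(x)$ be the set of centers of active tags. It is a subset of a plan. Membership in $M(x)$, cells and colors are all determined locally by $x$.

For $m\in M(x)$, divide $\Z^2$ into $\ell\times\ell$ squares with positions in $m+\ell\Z^2$. Call such a square $S$ a \emph{data square} of $m$ if $S^{+\ell}\subset C_m$ and $m\notin S^{+\ell}$. We need two facts about data squares:
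\begin{enumerate}
\item[(i)] all isolated markers contained in $S$ are blank;
\item[(ii)] $S^{+r}\subset I_m$, and $S^{+2r}$ misses $J_{m'}$ for every other $m'\in M(x)$.
\end{enumerate}
For (i), a tag carried by a marker in $S$ would have its center in $C_m\setminus\{m\}$, and would be incompatible with an active tag centered at $m$. Fact (ii) holds because $\ell$ is much larger than $kr$.

The cell $C_m$ consists of the sites in a convex polygon of diameter $O(R)$ that contains a disc of radius $R/2$. So the number $n_m$ of data squares is at least a constant times $(R/\ell)^2$, and $J_m$ is covered by $n_m+O(R/\ell)$ squares of the grid. By Lemma \ref{lem:data} and $h(X)>h(Y)$,
\[
|\D|^{n_m}\ \ge\ |\B_\ell(Y)|^{\,n_m+O(R/\ell)}\ \ge\ |\B_{J_m}(Y)| .
\]
Hence we can fix a rule, depending only on the shape $C_m-m$, that reads the patterns of $x$ on the sets $S^{-7\rho}$ for the data squares $S$ of $m$, and returns an element of $\B_{J_m}(Y)$. We choose it so that every element is returned for some choice of patterns from $\D$. Call the result the \emph{request} of $m$.

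Now define a run for $M(x)$. Let $w_0=\psi_0(x)$. To get $w_i$ from $w_{i-1}$, consider each $m\in M(x)$ of color $i$. If its request belongs to $\A_m(w_{i-1})$, put the request on $J_m$. Otherwise leave $J_m$ unchanged. Set $\phi(x)=w_k$.

Every step is local and commutes with the shift, so $\phi:X\to Y$ is a code. A point of $\widetilde X$ has no markers, so $\phi=\psi$ on $\widetilde X$.

\medskip
\noindent\textsf{Part II. Completing the plan.}
Let $B$ be a rectangle, and let $x\in X$ and $y\in Y$ satisfy $\phi(x)=y$ on $B^{+K}$. Let $w_0,\dots,w_k$ be the run computed from $x$. Choose a plan $M$ that contains all active tags of $x$, and put $P=B^{+20R}$. We alter $x$ by the operations of Lemma \ref{lem:neutral}.

First, make blank every isolated marker that has its position outside $P$ and carries an inactive tag. Next, take each $m\in M\setminus M(x)$ outside $P^{+R}$. Find or create an isolated marker with position within $5\rho$ of $m$. This marker is blank. Indeed, it cannot carry an inactive tag of $x$, and an active one would have its center in $M$ and hence at $m$. Give it the tag of $M$ with center $m$.

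Only finitely many of these operations affect any bounded region, so they lead to a point $x'\in X$. It has the following properties.
\begin{enumerate}
\item[(A)] $x'=x$ on $B^{+19R}$, and $\psi_0(x')=w_0$.
\item[(B)] $M(x)\subset M(x')$, with the same cells and colors. Indeed, the active tags of $x$ are kept, and they are compatible with the new tags since all of these lie in $M$.
\item[(C)] $M(x')\setminus M(x)$ lies outside $B^{+7R}$. Indeed, a newly active tag is either new or incompatible with a tag that was erased.
\item[(D)] Each site outside $B^{+34R}$ lies in $C_m$ for some $m\in M(x')$. Indeed, the surviving inactive tags of $x$ have centers in $P^{+5\rho}$. So each point of $M$ outside $P^{+13R}$ is the center of an active tag of $x'$ contained in $M$.
\end{enumerate}

By (B), $w_0,\dots,w_k$ is also a run for $M(x')$, in which nothing happens on the new sets $J_m$. By (D) and Lemma \ref{lem:run}, there is a run $u_0,\dots,u_k$ for $M(x')$ with
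\[
u_0=w_0,\qquad u_k=y,\qquad u_i=w_i\ \text{ on }B^{+34R}\ \text{ for all }i.
\]

\medskip
\noindent\textsf{Part III. Writing the requests.}
Call $m\in M(x')$ \emph{outer} if it lies outside $B^{+2R}$. For each outer $m$, of color $i$, rewrite the data squares of $m$ so that its request becomes the restriction of $u_i$ to $J_m$. This is possible by (i) and Lemma \ref{lem:data}. Let $\bar x$ be the resulting point. Then $\bar x=x$ on $B$, and $\bar x$ has the same tags as $x'$. It remains to show that $\phi(\bar x)=y$.

Let $\bar w_0,\dots,\bar w_k$ be the run computed from $\bar x$. We claim that $\bar w_i=u_i$, except on the sets $S^{-\rho}$ where $S$ is a data square of an outer point of color greater than $i$. For $i=0$ this follows from (A) and Lemma \ref{lem:data}.

Assume the claim for $i-1$, and let $m\in M(x')$ have color $i$. The exceptional sets are more than $g$ apart. So, on the square $\{m\}^{+2R}$, we can pass from $u_{i-1}$ to $\bar w_{i-1}$ through finitely many points of $Y$, changing one set $S^{-\rho}$ at a time. By (ii) and Lemma \ref{lem:splice} (4), none of these changes affects $\A_m$. Therefore
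\[
\A_m(\bar w_{i-1})=\A_m(u_{i-1}).
\]
If $m$ is outer, its request lies in this set, so $\bar w_i=u_i$ on $J_m$. This also removes the exceptional sets that belong to $m$.

If $m$ is not outer, then $m\in M(x)$ by (C), and its request is the same for $\bar x$ as for $x$. On $\{m\}^{+2R}$ we have $u_{i-1}=w_{i-1}$, so $\A_m(\bar w_{i-1})=\A_m(w_{i-1})$. By (ii), $\bar w_{i-1}=w_{i-1}$ on $J_m$. So $m$ acts exactly as it did for $x$, and $\bar w_i=w_i=u_i$ on $J_m$.

Outside the sets $J_m$ of color $i$, neither run changes at this step. This proves the claim. For $i=k$ it gives $\phi(\bar x)=u_k=y$.
\end{proof}

\section{Lower entropy factor theorems}

\begin{thm}\label{thm:main}
Let $X$ be a strongly irreducible $\Z^2$ shift and $Y$ a $\Z^2$ shift of finite type with $h(X)>h(Y)$. The following are equivalent.
\begin{enumerate}
\item $Y$ is a factor of $X$ by an open code with a uniform lifting length.
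\item $Y$ is a factor of $X$.
\item $Y$ is strongly irreducible and there is a code from $X$ into $Y$.
\end{enumerate}
If $Y$ has a fixed point, they are also equivalent to:
\begin{enumerate}
\item[(4)] $Y$ is strongly irreducible.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). A factor of a strongly irreducible shift is strongly irreducible, so (2) implies (3). Theorem \ref{thm:ext} shows that (3) implies (1). A fixed point of $Y$ gives a constant code from $X$ into $Y$, and then (3) and (4) are the same.
\end{proof}

Every factor of a full shift has a fixed point, so we obtain the following.

\begin{cor}\label{cor:full}
A $\Z^2$ shift of finite type $Y$ is a factor of some full shift if and only if it is strongly irreducible and has a fixed point. In that case it is an open factor of the full shift on $q$ symbols whenever $\log q>h(Y)$.
\end{cor}

If openness is not required, the hypothesis on the domain can be weakened.

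\begin{cor}\label{cor:block}
Let $Y$ be a strongly irreducible $\Z^2$ shift of finite type with a fixed point. Then every block gluing $\Z^2$ shift $X$ with $h(X)>h(Y)$ factors onto $Y$.
\end{cor}
\begin{proof}
A symbol is \emph{safe} for a shift if writing it at any set of sites of a point gives another point. By \cite{BPS}, a block gluing shift factors onto every shift of finite type of smaller entropy that has a safe symbol. Such a shift of finite type is strongly irreducible. By Theorem \ref{thm:main}, it is enough to find one, $W$, with $h(Y)<h(W)<h(X)$.

Choose $q$ and $0<t<q/(q+1)$ so that
\[
H(t)=-t\log t-(1-t)\log(1-t)+t\log q
\]
lies strictly between $h(Y)$ and $h(X)$. Let $W_n\subset\{0,\dots,q\}^{\Z^2}$ consist of the points with at most $tn^2$ nonzero symbols in each $n\times n$ square. Then $0$ is safe, and counting patterns gives $h(W_n)\le H(t)$. Fix $t'<t$ and $j$. For large $n$, $W_n$ contains every configuration with at most $t'j^2$ nonzero symbols in each square of a fixed $j\times j$ grid. Letting $j\to\infty$ and $t'\to t$ shows that $h(W_n)\to H(t)$. So we can take $W=W_n$ for large $n$.
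\end{proof}

In one dimension, the periodic condition implies the existence of a code into a mixing shift of finite type \cite{Boy}. The following example shows that this fails in two dimensions. The argument uses the rigidity of cocycles over full shifts, in the manner of Schmidt \cite{Sch}.

\begin{exam}\label{ex:periodic}
Orient the unit edges of $\Z^2$ rightward and upward. Let $\Gamma(q,a)$ be the set of labelings of these edges by $\Z/q\Z$ whose signed sum around each unit square is $a$. Recording at each site the labels of the two edges that leave it makes $\Gamma(q,a)$ a shift of finite type, of entropy $\log q$. For $f:\Z^2\to\Z/q\Z$, let $\delta f$ label the edge from $v$ to $v'$ by $f(v')-f(v)$. Any two points of $\Gamma(q,a)$ differ by some $\delta f$, and we can glue them by multiplying $f$ by the indicator function of a set. So $\Gamma(q,a)$ is strongly irreducible.

Let $X=\Gamma(4,2)$ and $Y=\Gamma(2,1)$. Then $h(X)>h(Y)$, and the periodic condition holds. Indeed, if a subgroup of finite index fixes a point of $X$, then summing over the unit squares of the quotient torus shows that the index is even. A subgroup of infinite index lies in one of even index. Finally, each subgroup of even index fixes a point of $Y$, because a $2$-cochain with total sum zero on a torus is a coboundary.

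We show that there is no code $\psi:X\to Y$. Suppose there is one. Let $x\in X$ be $0$ on the horizontal edges and $2i$ on the edge from $(i,j)$ to $(i,j+1)$. For $f:\Z^2\to\Z/4\Z$, put
\[
\Delta(f)=\psi(x+\delta f)-\psi(x).
\]
This labeling has sum zero around each square and depends locally on $f$. If $f$ has finite support, then $\Delta(f)=\delta\beta(f)$ for a unique finitely supported $\beta(f):\Z^2\to\Z/2\Z$. Changing $f$ at one site changes $\Delta(f)$ only in a square of bounded size around that site. The complement of this square is connected, so $\beta(f)$ also changes only there. Thus $\beta$ is given by a local rule, and it extends to all $f$ with $\delta\beta(f)=\Delta(f)$. It commutes with the vertical shift, because this shift fixes $x$.

For a constant $t\in\Z/4\Z$, the function $\beta(f+t)-\beta(f)$ is constant, since its coboundary vanishes. By locality its value $\chi(t)$ does not depend on $f$. So $\chi:\Z/4\Z\to\Z/2\Z$ is a homomorphism, and $\chi(2)=0$.

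Now take $f(i,j)=2j$. Its vertical translate is $f+2$, so $\beta(f)$ is invariant under the vertical shift, and $\Delta(f)$ vanishes on the vertical edges. On the other hand, $x+\delta f$ is the horizontal translate of $x$. The point $\psi(x)\in Y$ is invariant under the vertical shift, so its labels on horizontally adjacent vertical edges differ by $1$. Hence $\Delta(f)=1$ on the vertical edges, a contradiction.
\end{exam}

\begin{rem}
The proof of Proposition \ref{prop:retract} depends on walls being one-dimensional, so that there are only finitely many transfer relations. We do not know whether Theorem \ref{thm:main} or Corollary \ref{cor:full} holds for $\Z^d$ with $d\ge3$.
\end{rem}

\end{document}
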